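\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\title{The Schottky problem for cyclic triple covers of $\mathbb{CP}^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Kum}{\vec{\Theta}}
\newcommand{\ch}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}

\begin{document}
\begin{abstract}
Let $X$ be a cyclic cover of $\mathbb{CP}^1$ of degree $3$ and genus $g\geq 2$. An explicit set of theta constants with characteristics of order dividing $6$ vanishes at the period matrix of $X$. We prove the converse: an indecomposable principally polarized abelian variety at which these theta constants vanish is the Jacobian of such a cover. No automorphism, non vanishing condition or general position hypothesis is assumed. This solves the Schottky problem for cyclic triple covers, in every genus and for every type of ramification, in the form that Mumford and Poor obtained for hyperelliptic curves. For each prime degree $N\geq5$ the analogous statement already fails for covers with three branch points. The proof turns the vanishing into a cubic theta identity and then uses Abel's theorem to extract trisecants of the Kummer variety from it.
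\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be the compact Riemann surface of the equation
\begin{equation}\label{curve}
y^3=\prod_{j=1}^m(x-\lambda_j)^{\epsilon_j},\qquad \epsilon_j=\pm1,\qquad \sum_{j=1}^m\epsilon_j\equiv0\bmod 3,
\end{equation}
with distinct $\lambda_j$. Every cyclic cover of $\mathbb{CP}^1$ of degree $3$ can be written in this way. We call $\epsilon=(\epsilon_1,\dots,\epsilon_m)$ the \emph{type} of $X$. The genus is $g=m-2$, and we assume $g\geq2$. Let $P_j$ be the point above $\lambda_j$ and let $D_\infty$ be the polar divisor of $x$. The class $\kappa=\sum P_j-D_\infty$ is a theta characteristic, and it gives the symmetric theta divisor
$$\Theta_X=\{D\in J(X): h^0(\kappa+D)>0\}.$$

Put $\omega=e^{2\pi i/3}$. Complete every vector $a=(a_1,\dots,a_g)\in\F_3^g$ by two more coordinates, and attach a number to it, as follows:
$$a_{g+1}=-\epsilon_{g+1}\sum_{j=1}^g\epsilon_ja_j,\qquad a_{g+2}=0,\qquad \Lambda(a)=\sum_{j=1}^m\epsilon_j\omega^{a_j}.$$
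We say that $a$ is \emph{balanced} if $\Lambda(a)=0$ and \emph{unbalanced} otherwise. Let $\iota_X(a)\in J(X)$ be the class of $\sum n_jP_j$, where the $n_j$ are any integers with $n_j\equiv\epsilon_ja_j \bmod 3$ and $\sum n_j=0$. For $\tau$ in the Siegel space $\mathfrak H_g$ we write
$$\theta\ch{\alpha}{\beta}(z,\tau)=\sum_{n\in\Z^g}\exp\left(\pi i(n+\alpha)^t\tau(n+\alpha)+2\pi i(n+\alpha)^t(z+\beta)\right)$$
and $\theta=\theta\ch00$. A principally polarized abelian variety is \emph{indecomposable} if it is not a product of two such varieties of positive dimension. Our main result is the following.

\begin{thm}\label{main}
Fix a type $\epsilon$ with $g\geq2$. Let $\tau\in\mathfrak H_g$, let $B=\C^g/(\Z^g+\tau\Z^g)$ and let $e\in\C^g$. The following conditions are equivalent:
\begin{enumerate}
\item $B$ is indecomposable and $\theta\ch{a/3}{0}(e,\tau)=0$ for every unbalanced $a\in\F_3^g$.
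\item There are a curve $X$ of type $\epsilon$ and an isomorphism $J(X)\to B$ of principally polarized abelian varieties which sends $\iota_X(a)$ to $\tau a/3$ for every $a$, and sends $\Theta_X$ onto $\{z:\theta(z+e,\tau)=0\}$.
\end{enumerate}
When they hold, $e$ is a half period and $\theta\ch{a/3}{0}(e,\tau)\neq0$ for every balanced $a$.
\end{thm}

The half period can be normalized, and we obtain equations in theta constants alone.

\begin{cor}\label{equations}
Let $\delta=(\frac12,\dots,\frac12)$. An indecomposable principally polarized abelian variety of dimension $g\geq 2$ is the Jacobian of a cyclic triple cover of type $\epsilon$ if and only if it has a period matrix $\tau$ such that
$$\theta\ch{\delta+a/3}{\delta}(0,\tau)=0\qquad\text{for every unbalanced }a\in\F_3^g.$$
\end{cor}

The model for the theorem is the hyperelliptic case. Mumford [Mu, Ch.~IIIa, Theorem 9.1] characterized hyperelliptic period matrices by the vanishing of certain theta constants and the non vanishing of the others. Poor [Po, Theorem 2.6.1] showed that for indecomposable varieties the vanishing is enough. For triple covers the vanishing properties are due to Accola [Ac], who also used them to recognize cyclic trigonal curves \emph{among curves}. Kopeliovich [Ko1] extended these properties to general cyclic covers and evaluated the non zero constants by a Thomae formula, following [BR] and [Na]; see also [MT] for degree $3$ and [KZ] for abelian covers. In the introduction of [Ko1] he suggests characterizing the period matrices of cyclic covers through their theta constants, and [Ko2] gives identities that hold at these matrices in degree $3$. Theorem \ref{main} gives such a characterization in degree $3$, among all principally polarized abelian varieties. The implication $(2)\Rightarrow(1)$ is Accola's. To our knowledge the converse is new.

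The proof starts as in the hyperelliptic case, where Mumford and Poor pass from the vanishing to the quartic theta formula of Frobenius. Here the vanishing is equivalent to a cubic identity with $g+2$ terms, which lives on a variety $A$ isogenous to $B$. It says that $g+2$ points of order dividing $3$ impose dependent conditions on every translate of the second order theta functions of $A$. Pareschi and Popa [PP] and Grushevsky [Gr] proved that $g+2$ such points lie on an Abel--Jacobi curve, each under a general position hypothesis. Their theorems cannot be applied here. If $\epsilon=(1,\dots,1)$, for instance, any $g$ of the points $P_j$ form a special divisor, and both hypotheses fail on the very Jacobians we wish to characterize.

The main work is therefore to show that the coefficients of the linear dependence move in a family of dimension $g$ (Proposition \ref{finite}). Two things could prevent this. The coefficients could be constant along an abelian subvariety, which we exclude with the theta group and the arithmetic of $\Z[\omega]$. They could also be constant along some other subvariety, which we exclude by computing in two ways the trace of an endomorphism of the kind introduced by Matsusaka [Mat]. We then get curves of trisecants, and as in [PP] and [Gr] the criterion of Gunning and Welters produces the Jacobian. The automorphism of order $3$ appears only at the very end.

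The theorem gives a finite test on $\tau$, and once the test is passed the Thomae formula of [Ko1] and [MT] applies to the remaining theta constants. Krichever's trisecant theorem [Kr] offers a different approach, valid for all Jacobians, but its conditions are not the vanishing of individual theta constants. We do not characterize cyclic covers of higher degree. Proposition \ref{higher} shows that $2$ and $3$ are the only prime degrees for which the vanishing at invariant classes can be a characterization for all types of ramification. Whether it is one for a fixed prime $N\geq5$ and many branch points remains open.

Throughout, \emph{general} means outside a proper closed algebraic subset. Standard facts on abelian varieties and theta groups can be found in [BL].

\section{Invariant divisors on cyclic triple covers}\label{secinv}
Let $X$ be the curve (\ref{curve}) and let $\sigma(x,y)=(x,\omega y)$. We have $3P_j\sim D_\infty$ and
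$$\operatorname{div}y=\sum_j\epsilon_jP_j-\tfrac13\Bigl(\sum_j\epsilon_j\Bigr)D_\infty.$$
We identify the universal cover of $J(X)$ with $H_1(X,\mathbb R)$ and denote the intersection form by $E$. On this space $1+\sigma+\sigma^2=0$. Hence $(1-\sigma)^2=-3\sigma$, the isogeny $1-\sigma$ has degree $3^g$, and
\begin{equation}\label{times3}
E\bigl((1-\sigma)u,(1-\sigma)v\bigr)=3E(u,v).
\end{equation}

\begin{lem}\label{marking}
The map $\iota_X$ is an isomorphism from $\F_3^g$ onto $\ker(1-\sigma)$. This group equals $(1-\sigma)J(X)[3]$ and is isotropic for the Weil pairing on $J(X)[3]$.
\end{lem}
\begin{proof}
Suppose that $\sum n_jP_j$ is the divisor of a function. This function is an eigenvector of $\sigma$, so it is $y^k$ times a rational function of $x$. Then $a_j=k$ for all $j$, and $a_m=0$ gives $a=0$. Thus $\iota_X$ is injective. Its image and the group $(1-\sigma)J(X)[3]$ are both contained in $\ker(1-\sigma)$, and all three groups have order $3^g$. Isotropy follows from (\ref{times3}).
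\end{proof}

The next statement is due to Accola [Ac], and it is the case $N=3$ of the vanishing theorem in [Ko1, Section 3]. The formulation by balanced vectors is equivalent to the equidistribution condition of [MT].

\begin{prop}\label{accola}
The point $\iota_X(a)$ lies on $\Theta_X$ if and only if $a$ is unbalanced. Moreover $h^0(\kappa)\equiv g\bmod2$.
\end{prop}
\begin{proof}
Let $\chi(t)\in\{-1,0,1\}$ be the residue of $t$ modulo $3$, so that $\chi(t)=\frac2{\sqrt3}\operatorname{Im}\omega^t$ and $\lfloor(1+t)/3\rfloor=(t-\chi(t))/3$. The functions with poles bounded by $\sum(1+n_j)P_j-D_\infty$ form a direct sum of eigenspaces of $\sigma$. The $k$-th one consists of the functions $y^kr(x)$, where the poles of $r$ are bounded by the divisor
$$\sum_j\Bigl\lfloor\frac{1+n_j+k\epsilon_j}3\Bigr\rfloor\lambda_j-\Bigl(1+\frac k3\sum_j\epsilon_j\Bigr)\infty$$
on $\mathbb{CP}^1$. The degree of this divisor is $t_k-1$, with
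$$t_k=-\frac13\sum_j\epsilon_j\chi(a_j+k)=-\frac2{3\sqrt3}\operatorname{Im}\bigl(\omega^k\Lambda(a)\bigr).$$
So $h^0(\kappa+\iota_X(a))=\sum_{k=0}^2\max(0,t_k)$. As $t_0+t_1+t_2=0$, this number is zero exactly when $\Lambda(a)=0$. For $a=0$ it equals $|\sum\epsilon_j|/3$, which has the parity of $m$.
\end{proof}

This proves the implication $(2)\Rightarrow(1)$ of Theorem \ref{main} and the last sentence of that theorem. We shall need one more computation on $X$.

\begin{lem}\label{pairing}
Let $\gamma$ be a path from $P_m$ to $P_j$, so that $\gamma-\sigma\gamma$ is a cycle. If $u\in H_1(X,\mathbb R)$ represents $\iota_X(a)$, then
$$\exp\bigl(2\pi iE(u,\gamma-\sigma\gamma)\bigr)=\omega^{\pm a_j},$$
where the sign depends only on the conventions for $E$.
\end{lem}
\begin{proof}
The function $h=\prod(x-\lambda_i)^{n_i}$ has divisor $3\sum n_iP_i$. By the bilinear relations for differentials of the first and third kinds, the character $\exp(\pm2\pi iE(u,\cdot))$ of $H_1(X,\Z)$ is the monodromy of $h^{1/3}$. We may assume that the interior of $\gamma$ avoids the ramification points and the poles of $x$. In the local coordinate $(x-\lambda_i)^{1/3}$ the automorphism $\sigma$ is multiplication by $\omega^{\epsilon_i}$. Push $\gamma-\sigma\gamma$ off $P_j$ and $P_m$ along thirds of small circles. Its image in the $x$-plane then consists of an arc traversed in both directions, $\epsilon_j$ turns around $\lambda_j$ and $-\epsilon_m$ turns around $\lambda_m$. The monodromy is $\omega^{\epsilon_jn_j-\epsilon_mn_m}=\omega^{a_j}$.
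\end{proof}

\section{Examples and covers of higher degree}
For $g=2$ and $\epsilon=(1,1,-1,-1)$ we have $\Lambda(a)=-(1-\omega^{a_1})(1-\omega^{a_2})$. The vectors $a$ and $-a$ give the same equation in Corollary \ref{equations}, so there are two equations, coming from $a=(1,1)$ and $a=(1,-1)$.

For $g=3$ and $\epsilon=(1,1,1,1,-1)$ we get the Picard curves $y^3=f_4(x)$. A vector is balanced when $(a_1,\dots,a_4)$ is a permutation of $(0,0,1,2)$. This leaves $15$ unbalanced vectors, and the equation for $a=0$ is trivial because the characteristic is odd. So seven theta constants cut out the period matrices of marked Picard curves from the indecomposable part of $\mathfrak H_3$.

The hypothesis $g\geq2$ is needed. For $g=1$ the only unbalanced vector is $a=0$, and $\theta\ch{1/2}{1/2}(0,\tau)$ vanishes for all $\tau$.

\begin{prop}\label{higher}
Let $N\geq5$ be prime and let $X$ be a cyclic cover of $\mathbb{CP}^1$ of degree $N$ with three branch points. Consider those theta constants of $X$ which correspond to invariant divisor classes of degree $g-1$ and which vanish. They also vanish at indecomposable period matrices, arbitrarily close to that of $X$, which do not come from such covers.
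\end{prop}
\begin{proof}
Here $g=(N-1)/2$. The invariant classes of degree $g-1$ are $\kappa+k\eta$ with $k\in\Z/N$, where $\eta$ has order $N$ and $\kappa=\frac{N-1}2(P_1+P_2+P_3)-D_\infty$ is the unique invariant theta characteristic. The values $k$ and $-k$ give the same equation on $\mathfrak H_g$, so there are at most $g+1$ equations. For $g\geq3$ this is less than $\dim\mathfrak H_g$. For $g=2$ the automorphism fixes one of the six Weierstrass points. Hence $\kappa$ is odd, and there are at most two non trivial equations on the threefold $\mathfrak H_2$. In all cases the zero set has positive dimension at the period matrix of $X$. Indecomposability is an open condition, and only countably many period matrices come from covers with three branch points.
\end{proof}

\section{A cubic theta identity}\label{seccubic}
We fix $\tau$, $B$ and $e$ as in Theorem \ref{main}. Put
$$\Omega=\tau/3,\qquad A=\C^g/(\Z^g+\Omega\Z^g),\qquad\vartheta(z)=\theta(z,\Omega).$$
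The identity of $\C^g$ induces an isogeny $B\to A$. Multiplication by $3$ induces an isogeny $\pi:A\to B$ with kernel $H=\frac13\Z^g/\Z^g$. Each of the two pulls the principal polarization back to three times the principal polarization.

Let $p_1,\dots,p_g$ be the unit vectors of $\Z^g$, and let $p_{g+1}=-\epsilon_{g+1}(\epsilon_1,\dots,\epsilon_g)$ and $p_m=0$. Then $a_j=a\cdot p_j$ for all $j$. Modulo $3$ the $p_j$ are distinct, and $p_1,\dots,p_g,p_m$ is an affine basis. Hence
\begin{equation}\label{affine}
\Bigl\{n\in\F_3^m:\sum n_j=0,\ \sum n_jp_j=0\Bigr\}=\F_3\,\epsilon.
\end{equation}
Define
$$q_j=p_j/3,\qquad\psi_j(z)=\vartheta(z+q_j).$$
The points $q_j$ generate $H$. For $\mu,\nu\in\Z^g$, translation by $\mu+\Omega\nu$ multiplies $\psi_j$ by $\omega^{-\nu\cdot p_j}$ times a factor that does not depend on $j$. So the $\psi_j$ are sections of a single line bundle $L$ on $B$, of type $(3,\dots,3)$. The $3^g$ functions $\vartheta(z+h)$ with $h\in H$ form a basis of $H^0(B,L)$. For $J\subset\{1,\dots,m\}$ put
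$$T_J(u,v,w)=\sum_{j\in J}\epsilon_j\psi_j(u)\psi_j(v)\psi_j(w),\qquad\Lambda_J(a)=\sum_{j\in J}\epsilon_j\omega^{a_j}.$$

\begin{prop}\label{frobenius}
The function $T_J$ vanishes on the subspace $u+v+w=e$ if and only if $\Lambda_J(a)\,\theta\ch{a/3}0(e,\tau)=0$ for all $a\in\F_3^g$.
\end{prop}
\begin{proof}
The functions $s_a(z)=\theta\ch{a/3}0(3z,\tau)$ form a basis of the third order theta functions on $A$, and $s_a(z+q_j)=\omega^{a_j}s_a(z)$. Consider the linear form $\ell(s)=\sum_{j\in J}\epsilon_js(e/3+q_j)$ on this space. On the basis we have $\ell(s_a)=\Lambda_J(a)\,\theta\ch{a/3}0(e,\tau)$.

If $u'+v'+w'=0$, then $s(z)=\vartheta(z+u')\vartheta(z+v')\vartheta(z+w')$ is a third order theta function, and
$$\ell(s)=T_J(u'+e/3,\ v'+e/3,\ w'+e/3).$$
The span of these products is stable under the theta group, which acts irreducibly. So the products span the whole space, and both conditions say that $\ell=0$.
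\end{proof}

In particular, the vanishing in condition (1) of Theorem \ref{main} is equivalent to the identity
\begin{equation}\label{cubic}
\sum_{j=1}^m\epsilon_j\psi_j(u)\psi_j(v)\psi_j(w)=0\qquad\text{for }u+v+w=e.
\end{equation}
The next lemma says that this identity never breaks into shorter ones.

\begin{lem}\label{nosplit}
If $J$ is a non empty proper subset of $\{1,\dots,m\}$, then $T_J$ does not vanish identically on $u+v+w=e$.
\end{lem}
\begin{proof}
Suppose that it does. The set $S$ of vectors $a$ with $s_a(e/3)\neq0$ is not empty, and $\Lambda_J$ vanishes on $S$. In $\Z[\omega]$ we have $\omega^t\equiv1+t(\omega-1)\bmod3$. Therefore $\sum_{j\in J}\epsilon_j\equiv0$, and $a\cdot p\equiv0$ for all $a\in S$, where $p=\sum_{j\in J}\epsilon_jp_j$. It follows that $s_a(e/3+p/3)=s_a(e/3)$ for every $a$. By the theorem of Lefschetz the $s_a$ embed $A$ in projective space, so $p\equiv0\bmod3$. The vector equal to $\epsilon_j$ on $J$ and to $0$ elsewhere now contradicts (\ref{affine}).
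\end{proof}

\begin{lem}\label{cosets}
Let $K\subset B$ be an abelian subvariety. The restrictions of $\psi_1,\dots,\psi_m$ to a general coset of $K$ span a space of dimension at least $\dim K+1$.
\end{lem}
\begin{proof}
Let $\rho$ be the dimension in question and let $k=\dim K$. For $w\in\C^g$ denote by $\vartheta_w$ the function $\xi\mapsto\vartheta(w+\xi)$ on the tangent space of $K$. There is a set $J$ of $\rho$ indices such that, for general $w$, the $\vartheta_{w+q_i}$ with $i\in J$ span all the $\vartheta_{w+q_j}$. Since $H$ is finite, we can choose $w$ so that this holds at all the points $w+h$ with $h\in H$.

As $q_m=0$, every $h\in H$ is a sum of exactly $2g$ of the $q_j$. Replacing one summand at a time, we write $\vartheta_{w+h}$ as a linear combination of functions $\vartheta_{w+h'}$ in which $h'$ is a sum of $2g$ points $q_i$ with $i\in J$. These $h'$ lie in a single coset of a subgroup of order at most $3^{\rho-1}$. Hence the restriction of $H^0(B,L)$ to a general coset of $K$ has rank at most $3^{\rho-1}$.

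On the other hand $L$ is invariant under $B[3]$. The group $K[3]$ has order $3^{2k}$, so it has a subgroup $G$ of order $3^k$ that is isotropic for the commutator pairing of $L$. The action of $G$ lifts to $L$, and every character of $G$ occurs in $H^0(B,L)$. Choose an eigenvector for each character. A general coset of $K$ is stable under $G$ and none of these sections vanishes identically on it, so their restrictions are linearly independent. Thus $3^k\leq3^{\rho-1}$.
\end{proof}

\section{Bilinear relations with constant coefficients}\label{secabel}
In this section $B$ may be any complex abelian variety. We identify all its tangent spaces with the tangent space at the origin. The first lemma is of a well known kind (compare [De, Ch.~8]), and we include the proof.

\begin{lem}\label{sum}
Let $F$ and $G$ be irreducible closed subvarieties of $B$, let $W=F-G$, and let $K$ be the largest abelian subvariety with $W+K=W$. Then
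$$\dim W\geq\dim F+\dim G-\dim K.$$
\end{lem}
\begin{proof}
Take a general point $(z,u)\in F\times G$ and put $w=z-u$. Let $\Phi\subset F$ be the projection of the component through $(z,u)$ of the fibre of $F\times G\to W$ over $w$. Then $\dim\Phi=\dim F+\dim G-\dim W$. For general $z'\in\Phi$ we have $T_{z'}\Phi\subset T_{z'}F\subset T_wW$. The spaces $T_{z'}\Phi$ span the tangent space of the abelian subvariety $K'$ generated by $\Phi-\Phi$. So $T_0K'\subset T_wW$.

There are only countably many abelian subvarieties, so the same $K'$ occurs for a Zariski dense set of points $(z,u)$. This $K'$ is tangent to $W$ at all its smooth points. Hence $K'\subset K$ and $\dim\Phi\leq\dim K$.
\end{proof}

The second lemma is the main geometric tool of the paper.

\begin{lem}\label{trace}
Let $n\geq1$, let $f_0,\dots,f_{n+1}$ be non zero sections of a line bundle on $B$, and let $\varphi=(f_0:\dots:f_{n+1})$. Let $c_0,\dots,c_{n+1}$ be non zero constants, and let $F\subset B$ be an irreducible closed subvariety such that
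\begin{equation}\label{bilinear}
\sum_jc_jf_j(u)f_j(v)=0\qquad\text{whenever }u+v\in F.
\end{equation}
Then $\dim\varphi(F-v)<n$ for general $v\in B$.
\end{lem}
\begin{proof}
We regard the $f_j$ as theta functions. By (\ref{bilinear}), $\varphi(F-v)$ lies in the hyperplane
$$\Pi_v=\Bigl\{b\in\PP^{n+1}:\sum_jc_jf_j(v)b_j=0\Bigr\}.$$
Suppose that it is dense in $\Pi_v$ for general $v$. Replacing $F$ by a suitable subvariety, we may assume that $\dim F=n$. The pairs $(v,b)$ with $b\in\Pi_v$ form a $\PP^n$-bundle $\mathcal U$ over an open subset of $B$. The rational map
$$B\times F\dashrightarrow\mathcal U,\qquad(v,z)\mapsto\bigl(v,\varphi(z-v)\bigr)$$
is dominant and generically finite, say of degree $D$. Over a general point $(v,b)$ it is \'etale, and its fibre is given by smooth points $z_1,\dots,z_D$ of $F$.

The sum $z_1+\dots+z_D$ is a rational map from $\mathcal U$ to $B$. Such a map is constant on projective spaces, so it depends on $v$ only. A rational map from $B$ to $B$ is a homomorphism followed by a translation. Hence there is a constant linear map $\alpha$ with
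$$dz_1+\dots+dz_D=\alpha(dv).$$
We compute the trace of $\alpha$ in two ways.

First, choose a line through $b$ transverse to $\Pi_v$, and for $v'$ near $v$ let $b(v')$ be its intersection with $\Pi_{v'}$. Let $\Psi$ be a system of $n$ local equations of the line at $b$, and let $M_i$ be the differential of $\Psi\circ\varphi$ at $z_i-v$. Along the section $b(v')$ we have $\Psi(\varphi(z_i-v'))=0$, so $M_i(dz_i)=M_i(dv)$. The map $M_i$ is bijective on $T_{z_i}F$, because $\varphi:F-v\dashrightarrow\Pi_v$ is \'etale at $z_i-v$. Thus $dz_i$ is the projection of $dv$ onto $T_{z_i}F$ along $\ker M_i$. Each of these projections has trace $n$, and we get
$$\operatorname{tr}\alpha=nD\neq0.$$

Second, put $f_b=\sum c_jb_jf_j$. Since $\varphi(z_i-v)=b$, the relation (\ref{bilinear}) with $u=z_i-v$ shows that $f_b$ vanishes on $F-z_i+v$. This variety passes through $v$ with tangent space $T_{z_i}F$. So the single linear form $df_b(v)$ kills all the spaces $T_{z_i}F$, and therefore it kills the image of $\alpha$. Let $\xi$ be in this image. For general $v$ we have shown that
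$$\sum_jc_jb_j\,\partial_\xi f_j(v)=0\qquad\text{for all }b\in\Pi_v.$$
As no $c_j$ is zero, the vector $(\partial_\xi f_j(v))_j$ is a multiple of $(f_j(v))_j$. In other words, $\varphi$ is invariant under the translations by $t\xi$ for $t\in\C$. But then the hyperplane $\Pi_v$ and the points $z_i$ do not change when we replace $(v,b)$ by $(v+t\xi,b)$. Hence $\alpha(\xi)=0$. We conclude that $\alpha^2=0$ and $\operatorname{tr}\alpha=0$, a contradiction.
\end{proof}

\section{The variety of relations}\label{secrel}
We return to the notation of Section \ref{seccubic} and assume from now on that (\ref{cubic}) holds. In this section $A$ and $B$ may be decomposable. Put $\varphi=(\psi_1:\dots:\psi_m)$. For $J\subset\{1,\dots,m\}$ let $\PP^J\subset\PP^{m-1}$ be the corresponding coordinate subspace, and let $\varphi_J:B\dashrightarrow\PP^J$ be given by the $\psi_j$ with $j\in J$.

\begin{defn}
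A \emph{relation at} $z\in B$ is a vector $c\in\C^m$ such that
$$\sum_jc_j\psi_j(u)\psi_j(v)=0\qquad\text{whenever }u+v=z.$$
We denote the space of relations at $z$ by $R_z$.
\end{defn}

By (\ref{cubic}) we have
\begin{equation}\label{known}
\bigl(\epsilon_j\psi_j(e-z)\bigr)_{j=1}^m\in R_z.
\end{equation}
So the dimension $r$ of $R_z$ at a general point is at least $1$. The pairs $(z,c)$ with $0\neq c\in R_z$ form a closed subset $\cR$ of $B\times\PP^{m-1}$. Over the open set where $\dim R_z=r$ it is a projective bundle. Let $\cP$ be the closure of this bundle. It is the only component of $\cR$ that dominates $B$, and $\dim\cP=g+r-1$.

Let $Y\subset\PP^{m-1}$ be the image of $\cP$, let $d=\dim Y$, and let $F_c\subset B$ be the fibre of $\cP$ over $c\in Y$. A non zero relation has at least two non zero coordinates. So $Y\neq\PP^{m-1}$, that is, $d\leq g$.

\begin{prop}\label{finite}
We have $r=1$, and the map $\cP\to Y$ is generically finite.
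\end{prop}
\begin{proof}
Let $K$ be the largest abelian subvariety of $B$ whose translations, acting on the first factor, preserve $\cP$. Put $k=\dim K$. For a general point $(z,c)\in\cP$ let $F$ be the component of $F_c$ through $z$. It is invariant under $K$, and
$$\dim F=g+r-1-d.$$
Let $l$ be the dimension of $\varphi(F-v)$ for general $(z,c,v)\in\cP\times B$.

\emph{Step 1: $r\geq k+1$.} The space $R_z$ is constant on a dense open subset of a general coset of $K$. By (\ref{known}) it contains all the values of the vector $(\epsilon_j\psi_j)_j$ on a general coset of $K$. Lemma \ref{cosets} gives the inequality.

\emph{Step 2: $l\geq\dim F-k$.} Let $(z,c,u)$ be general in $\cP\times B$, and let $G$ be the closure of the component through $u$ of the fibre of $\varphi$. Then $T_uG=\ker d\varphi_u$, and $l$ is the rank of $d\varphi_u$ on $T_zF$. Therefore
$$\dim(F-G)=\dim(T_zF+T_uG)=l+\dim G.$$
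Let $K'$ be the largest abelian subvariety that preserves $F-G$. By Lemma \ref{sum}, $l\geq\dim F-\dim K'$.

For general $u'\in G$ the vector $(\psi_j(u'))_j$ is a non zero multiple of $(\psi_j(u))_j$. Since $c$ is a relation at every point of $F$, the function $v\mapsto\sum c_j\psi_j(u)\psi_j(v)$ vanishes on $F-G$. In particular
$$\sum_jc_j\psi_j(u)\psi_j(z+t-u)=0\qquad\text{for all }t\in K'.$$
By countability the same $K'$ occurs for a Zariski dense set of points $(z,c,u)$. For this $K'$ the last equation holds on all of $\cP\times B$, which means that $\cP+K'\subset\cR$. As $\cP$ is a component of $\cR$, we get $K'\subset K$. This proves the claim.

Steps 1 and 2 together give
\begin{equation}\label{count}
d+l\geq g+r-1-k\geq g.
\end{equation}

\emph{Step 3: specialization.} Call a set $J$ of indices \emph{free} if $\varphi_J(F-v)$ is dense in $\PP^J$ for general $(z,c,v)\in\cP\times B$. We claim:

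\smallskip
\noindent$(*)$ If $J$ is free, then for \emph{every} $c\in Y$ there is a component $F'$ of $F_c$ such that $\varphi_J(F'-v)$ is dense in $\PP^J$ for general $v$.

\smallskip
\noindent Indeed, let $\Gamma\subset B\times\PP^J$ be the closure of the graph of $\varphi_J$. The morphism
$$\cP\times\Gamma\to Y\times B\times\PP^J,\qquad\bigl((z,c),(u,b)\bigr)\mapsto(c,\ z-u,\ b)$$
is dominant because $J$ is free. It is also proper, so it is surjective. Hence $F'\times\Gamma\to B\times\PP^J$ is surjective for some component $F'$ of $F_c$. The graph is dense in $\Gamma$, and $(*)$ follows.

\emph{Step 4: $l=0$.} Suppose that $l\geq1$. Choose a free set $J$ with $l+1$ elements, and let $j\notin J$. By (\ref{count}) we have $d+(l+1)\geq m-1$, so $Y$ meets $\PP^{J\cup\{j\}}$. Take a point $c'$ of the intersection, let $I$ be its support, and let $F'\subset F_{c'}$ be given by $(*)$.

The $\psi_i$ with $i\in J$ are linearly independent on $F'-v$ for general $v$. Hence $j\in I$. The set $I\setminus\{j\}$ is contained in $J$, so $\varphi_I(F'-v)$ has dimension at least $|I|-2$. If $|I|\geq3$, this contradicts Lemma \ref{trace}. Thus $I=\{i,j\}$ for some $i\in J$. The two term relation $c'$ shows that $\psi_j/\psi_i$ is constant on the general translate of every component of $F_{c'}$. By $(*)$ the set $\{i,j\}$ is not free. That is, $\psi_j/\psi_i$ is constant on $F-v$ for general $(z,c,v)$.

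We have obtained a partition of $\{1,\dots,m\}$ into sets $J_i\ni i$, one for each $i\in J$, such that $\psi_j/\psi_i$ is constant on $F-v$ for all $j\in J_i$. On $F-v$ the general relation $c$ reads
$$\sum_{i\in J}\psi_i(u)\Bigl(\sum_{j\in J_i}c_j\psi_j(v)\frac{\psi_j(u)}{\psi_i(u)}\Bigr)=0.$$
The expressions in parentheses do not depend on $u\in F-v$, and the $\psi_i$ with $i\in J$ are linearly independent there. So each of these expressions is zero. Taking $u=z-v$, we see that the part of $c$ supported on $J_i$ is itself a relation at $z$. By continuity this holds for all $(z,c)\in\cP$. Applied to (\ref{known}), it shows that $T_{J_i}$ vanishes on $u+v+w=e$. Since $|J|\geq2$, the set $J_i$ is proper, and this contradicts Lemma \ref{nosplit}.

\emph{Step 5: conclusion.} Since $l=0$ and $F$ is invariant under $K$, the map $\varphi$ is constant on a general coset of $K$. Lemma \ref{cosets} then gives $k=0$, and Step 2 gives $\dim F=0$. Finally $g+r-1=d\leq g$, so $r=1$.
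\end{proof}

\section{Construction of the curve}\label{seccurve}
Let $\Kum(z)$ be the vector of second order theta functions $\theta\ch{\nu/2}0(2z,2\Omega)$, where $\nu\in\{0,1\}^g$. It defines the Kummer map of $A$. If $A$ is indecomposable, then $\Kum(u)$ and $\Kum(v)$ are proportional only when $u=\pm v$ in $A$. If $A$ is a product, then after a linear change of coordinates $\Kum$ is the tensor product of the corresponding vectors of the factors. The addition formula
$$\psi_j(u)\psi_j(v)=\Kum\Bigl(q_j+\frac{u+v}2\Bigr)\cdot\Kum\Bigl(\frac{u-v}2\Bigr)$$
shows that $R_z$ is the space of linear relations among the vectors $\Kum(q_j+z/2)$. For a set $I$ of three indices put
$$W_I=\{z\in A:\ \text{the vectors }\Kum(q_j+z/2),\ j\in I,\text{ are linearly dependent}\}.$$
This is a closed subset of $A$, and it contains the image of $\cP\cap(B\times\PP^I)$.

\begin{lem}\label{triples}
The image of $W_I$ in every non zero quotient $A'$ of $A$ is infinite.
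\end{lem}
\begin{proof}
Let $D$ be a general translate of an effective ample divisor on $A'$. Its preimage in $\cP$ is a divisor, and it meets the open set on which $\cP\to Y$ has finite fibres. The image of this divisor in $\PP^{g+1}$ has dimension $g-1$, so it meets the plane $\PP^I$. Thus the image of $W_I$ in $A'$ meets $D$. A finite set does not meet a general translate of a divisor.
\end{proof}

\begin{prop}\label{indec}
If $B$ is indecomposable, then so is $A$.
\end{prop}
\begin{proof}
Write $A=A_1\times\dots\times A_s$ with indecomposable factors. We claim that three of the points $q_j$ have pairwise distinct projections in at most one factor.

Suppose that the projections $q'_j$, $j\in I$, to $A_1$ are pairwise distinct. By Lemma \ref{triples} there is a point $z\in W_I$ whose projection to $A_1$ is none of the points $-q'_i-q'_j$. Write $\Kum(q_j+z/2)=b_j\otimes b_j'$, where $b_j$ comes from $A_1$ and $b'_j$ from the other factors. The three vectors $b_j$ are pairwise non proportional. So the linear dependence among the three tensors involves all of them. Applying a linear form that kills exactly one $b_j$, we find that the other two vectors $b'_j$ are proportional. Hence all three are. In each factor other than $A_1$ the three points $q_j+z/2$ therefore agree up to sign, and two of them are equal. This proves the claim.

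The Weil pairing of $A[3]$ is the product of the Weil pairings of the factors, and it is trivial on $H$. Apply the claim to $q_i$, $q_j$ and $q_m=0$. In a factor where two of these points coincide, the projections of $q_i$ and $q_j$ pair trivially. This covers all the factors but at most one, so they pair trivially in that one too. It follows that the projection $H_t$ of $H$ to each factor $A_t$ is isotropic, and so $|H_t|\leq3^{\dim A_t}$. Since $|H|=3^g$, we get $H=\prod H_t$. Then $B\cong A/H=\prod A_t/H_t$ as a polarized variety, and $s=1$.
\end{proof}

By an \emph{Abel--Jacobi curve} in $A$ we mean a smooth curve whose inclusion identifies $A$ with its polarized Jacobian. We use the following criterion of Gunning [Gu], in the form proved by Welters [We].

\begin{thm}[Gunning, Welters]\label{GW}
Let $A$ be an indecomposable principally polarized abelian variety, and let $q,q',q''$ be distinct points of $A$. Let $W$ be the set of points $2\zeta$ such that $\Kum(q+\zeta)$, $\Kum(q'+\zeta)$ and $\Kum(q''+\zeta)$ are linearly dependent. If $\dim W>0$, then $W$ is an irreducible Abel--Jacobi curve in $A$.
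\end{thm}

\begin{prop}\label{oncurve}
If $A$ is indecomposable, then $q_1,\dots,q_m$ lie on one Abel--Jacobi curve.
\end{prop}
\begin{proof}
By Lemma \ref{triples} and Theorem \ref{GW}, $X_I=W_I+\sum_{j\in I}q_j$ is an Abel--Jacobi curve for every triple $I$. It contains the three points $q_j$ with $j\in I$, because $-q_i-q_j\in W_I$ for distinct $i,j\in I$. Put $X=X_{\{1,2,3\}}$ and $X'=q_1+q_2-X$.

We first show that $X$ and $X'$ are the only Abel--Jacobi curves through $q_1$ and $q_2$. By the Torelli theorem every Abel--Jacobi curve is a translate of $X$ or of $X'$. By symmetry it is enough to treat a translate $X+t$ with $t\neq0$. If it contains $q_1$ and $q_2$, then $q_1+(q_2-t)$ and $q_2+(q_1-t)$ are distinct, linearly equivalent divisors of degree $2$ on $X$. So $X$ is hyperelliptic, with involution $q\mapsto q_1+q_2-t-q$, and $X+t=X'$.

Let $Z$ be the set of indices $j$ with $q_j\notin X$, and suppose that it is not empty. Then $X'\neq X$ and $|Z|\leq g-1$. For $j\in Z$ the curve $X_{\{1,2,j\}}$ must be $X'$, so $q_j\in X'$.

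Let $V$ be the set of $u\in A$ such that $\vartheta(\cdot+u)$ vanishes on $X$. Recall (see [Mar]) that $V$ is irreducible of dimension $g-2$, and that $X$ is the common zero set of these translates of $\vartheta$. Fix a general $z$ and the relation $c\in R_z$ of (\ref{known}). All its coordinates are non zero. The functions
$$s_u(w)=\vartheta(w+u)\,\vartheta(w+z-u),\qquad u\in V,$$
are sections of a single line bundle on $A$. They vanish on $X$, so
\begin{equation}\label{short}
\sum_{j\in Z}c_js_u(q_j)=0.
\end{equation}

Let $M$ be the restriction of this line bundle to $X'$, twisted by $-q_1-q_2$. As $z$ is general, $M$ is a general line bundle of degree $2g-2$, and $\dim|M|=g-2$. For general $u\in V$ the restriction of $s_u$ to $X'$ is a non zero section of $M$. Its divisor determines $u$ up to finitely many choices, since $u$ is determined by the class of the divisor that $\vartheta(\cdot+u)$ cuts on $X'$. So these divisors are dense in $|M|$, and the $s_u$ span $H^0(X',M)$.

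Now (\ref{short}) says that the points $q_j$ with $j\in Z$ impose dependent conditions on $H^0(X',M)$. But $M(-\sum_{j\in Z}q_j)$ is a general line bundle of degree at least $g-1$, so its first cohomology vanishes. This contradiction shows that $Z$ is empty.
\end{proof}

\section{Characterization of the periods}
\begin{proof}[Proof of Theorem \ref{main}]
After Section \ref{secinv} it remains to prove $(1)\Rightarrow(2)$. By Proposition \ref{frobenius} the identity (\ref{cubic}) holds. By Propositions \ref{indec} and \ref{oncurve} we have $A=J(X)$ for a curve $X\subset A$ that passes through $q_1,\dots,q_m$. We write $P_j$ for $q_j$ regarded as a point of $X$.

\emph{The covering.} Since $3q_j=0$, the divisors $3P_j$ are linearly equivalent. As $g\geq2$, their complete linear system is a pencil, and it has no base points. It defines a map $x:X\to\mathbb{CP}^1$ of degree $3$ that is totally ramified at every $P_j$. These points contribute $2m=2g+4$ to the Riemann--Hurwitz formula, so there is no other ramification. The monodromy group is generated by $3$-cycles, and the cover is cyclic. Choosing $x$ so that the $\lambda_j=x(P_j)$ are finite, we get an equation (\ref{curve}) of some type $\epsilon'$. The divisor of $y$ gives $\sum\epsilon'_jq_j=0$ in $A$. By (\ref{affine}) we have $\epsilon'=\pm\epsilon$. Replacing $y$ by $1/y$ if necessary, we may assume that $X$ has type $\epsilon$.

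\emph{The isomorphism.} The group $H=\ker\pi$ is generated by the classes $P_j-P_m$ and has order $3^g$. So it equals $\ker(1-\sigma)$, and there is an isomorphism
$$f:J(X)\to B\qquad\text{with}\qquad f\circ(1-\sigma)=\pi.$$
Both $1-\sigma$ and $\pi$ multiply the principal polarization by $3$. Hence $f$ preserves the polarizations.

\emph{The marking.} By Lemma \ref{marking}, $f$ maps the image of $\iota_X$ onto $\pi(A[3])$. Thus $f(\iota_X(a))=\tau b/3$ for some $b\in\F_3^g$. Let $\gamma$ be a path from $P_m$ to $P_j$, where $j\leq g$. Its Abel integral lies in $q_j+\Z^g+\Omega\Z^g$. So $f$ sends the cycle $\gamma-\sigma\gamma$ to a lattice vector in $p_j+3\Z^g+\tau\Z^g$. Pairing this vector with $\tau b/3$ and using Lemma \ref{pairing}, we get $b_j=\pm a_j$, with a sign that does not depend on $a$ or $j$. Replacing $f$ by $-f$ if necessary, we have $f(\iota_X(a))=\tau a/3$ for all $a$.

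\emph{The theta divisor.} We have $f(\Theta_X)=\{z:\theta(z+e',\tau)=0\}$ for some $e'$. By Proposition \ref{accola}, condition (1) holds for $e'$ as well. The space $R_z$ does not depend on $e$, and $r=1$ by Proposition \ref{finite}. So (\ref{known}) gives $\varphi(e-z)=\varphi(e'-z)$ for general $z$. In other words, $\varphi$ is invariant under translation by $t=e-e'$.

The zero divisor of $\psi_1/\psi_m$ is the preimage of a translate of the irreducible theta divisor of $A$, and no non zero point of $A$ preserves that divisor. Hence $t=\mu+\Omega\nu$ with $\mu,\nu\in\Z^g$. Translation by this vector multiplies $\psi_j/\psi_m$ by $\omega^{-\nu\cdot p_j}$, so $\nu\equiv0\bmod3$. Thus $e=e'$ in $B$, and (2) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{equations}]
The equations of the corollary are those of Theorem \ref{main}(1) with $e=\tau\delta+\delta$. So they are sufficient.

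Conversely, let $X$ have type $\epsilon$. By Lemma \ref{marking} and Witt's theorem, the images under $\iota_X$ of the unit vectors can be completed to a symplectic basis of $J(X)[3]$. By Proposition \ref{accola}, $\kappa$ has the same parity as the characteristic $\ch\delta\delta$, and $\operatorname{Sp}_{2g}(\F_2)$ is transitive on the characteristics of a given parity. The map $\operatorname{Sp}_{2g}(\Z)\to\operatorname{Sp}_{2g}(\F_3)\times\operatorname{Sp}_{2g}(\F_2)$ is surjective. So there is a symplectic basis of $H_1(X,\Z)$ in which $\iota_X(a)=\tau a/3$ and $\Theta_X$ is the divisor of $\theta\ch\delta\delta$. The equations now follow from Proposition \ref{accola}.
\end{proof}

\end{document}
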